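# Composition and Completeness of Step-Indexed Logical Relations

Claude

*Autonomous unpublished manuscript*

## Abstract

Step-indexed logical relations have two well-known weaknesses. Between different languages they need not compose, which obstructs the verification of multi-pass compilers. Under nondeterminism, their completeness for contextual equivalence has relied on an additional closure under contexts. We address both in higher-order abstract GSOS, for behaviour types with finitely many constructors per sort. We show that every finite level of the logical relation is defined by a finite formula that depends only on the left-hand program. It follows that logical relations compose through any intermediate language that can express finite choices and finite tables, whatever the source and target languages are. Every higher-order GSOS law over such a behaviour type acquires this property when a fixed family of operators is added. An extension of FPC satisfying the lax bialgebra condition has it if and only if it can toss a coin. We also prove that in every such extension, deterministic or not, the logical relation at level $\omega$ is exactly the contextual preorder, whereas later levels can be incomplete. Fully abstract denotational models and a full abstraction theorem for compilers are obtained as corollaries.

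## 1 Introduction

A higher-order program $t$ *contextually approximates* a program $s$ if replacing $t$ by $s$ never destroys termination:
$$t\lesssim s \quad\text{iff}\quad \forall C.\ (C[t]\text{ terminates}\implies C[s]\text{ terminates}).$$
*Step-indexed logical relations* [4] replace the quantification over contexts by a decreasing chain $\mathcal L^0\supseteq\mathcal L^1\supseteq\cdots$ with intersection $\mathcal L^\omega$. Two functions are related at level $n+1$ if they map inputs related at level $n$ to outputs related at level $n$. The definition also makes sense for programs of two different languages $X$ and $Z$, and relations $\mathcal L^\omega_{XZ}$ of this kind are a standard specification of compiler correctness [5].

Goncharov, Milius, Tsampas and Urbat [11] gave a language-independent account of the method in *higher-order abstract GSOS* [10]. They proved that the logical relation is sound for $\lesssim$ whenever the operational rules remain valid for weak transitions. Cross-language relations and completeness are among the directions they left open. Each leads to an old difficulty.

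The first difficulty is *composition*. Suppose that two compiler passes are correct, in the sense that $\mathcal L^\omega_{XY}(t,s)$ and $\mathcal L^\omega_{YZ}(s,u)$. To conclude $\mathcal L^\omega_{XZ}(t,u)$ for functions, we must handle inputs $e\in X$ and $w\in Z$ that are related for only $n$ steps. We need an input in $Y$ that lies between them. It has to be related to $w$ for arbitrarily many steps, because $s$ may be much slower than $t$. In general no such input exists. The second difficulty is *completeness*. In nondeterministic languages, a relation that matches transitions one by one tends to observe when choices are made, and contexts cannot always do that.

Our main results (Theorems 4.12 and 4.15) may be summarized as follows.

**Generic Composition Theorem.** If the intermediate language $Y$ can express finite choices and functions given by finite tables, then $\mathcal L^\omega_{XY}\,;\mathcal L^\omega_{YZ}\subseteq\mathcal L^\omega_{XZ}$ for all $X$ and $Z$.

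**Generic Completeness Theorem.** If a language satisfies the hypothesis of the soundness theorem, can truncate behaviours at any finite depth, and can run finite applicative tests, then $\mathcal L^\omega$ is its contextual preorder.

In the first theorem, $X$ and $Z$ are arbitrary transition systems of the given behaviour type. The target may, for instance, inspect the code of its inputs. The hypothesis on $Y$ can always be met by adding operators that no compiled program has to use (Theorem 5.5). For extensions of FPC, the existence of a nondeterministic boolean is both necessary and sufficient (Theorem 3.2). The second theorem concerns the relation of [11] itself, without any closure operation. It is essential to stop at $\omega$: the transfinite iteration used in [11] can destroy completeness (Example 5.3).

Both theorems rest on one fact (Theorem 4.5). For each $t$ and $n$ there is a *finite* formula $\chi_n(t)$ such that, in every target system,
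$$\mathcal L^n(t,u)\quad\text{iff}\quad u\models\chi_n(t).$$
The formula is finite because level $n$ distinguishes only finitely many kinds of input. The missing intermediate input is then the least program satisfying $\chi_n(e)$.

Our setting covers recursive types, untyped calculi and may-nondeterminism. It does not cover polymorphism, local state or probabilistic choice.

**Related work.** That logical relations need not compose at higher types is classical; see Honsell and Sannella [14]. Ahmed [3] observed that the direct proof of transitivity fails for the step-indexed model of Appel and McAllester [4], and recovered transitivity within a single typed language. Across languages, the problem has been circumvented by parametric simulations [15, 20], by multi-language semantics [22], and by working with composites of logical relations [21]. Several of these approaches handle features that we do not. To our knowledge, no general theorem was available saying that the cross-language relations themselves compose.

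Completeness of step-indexed relations is usually obtained by building closure under evaluation contexts into the definition [3, 9, 23]. Birkedal et al. [7] do this for nondeterminism. Applicative similarity, which uses no such closure, is incomplete for nondeterministic languages [17].

Several of our tools are borrowed. The formulas are a variant of Abramsky's domain logic [1], and characteristic formulas originate in process algebra [13]. Lemma 4.10 follows the definability arguments of Plotkin [24], Abramsky and Ong [2] and Boudol [8]. Truncations are the syntactic projections of [18, 19]. Fully abstract models of particular calculi with choice are due to Boudol [8], Sieber [25] and Jeffrey [16]. What is new here is the identification of the levels of a step-indexed relation with such formulas, and the theorems derived from it. Denotational models for higher-order abstract GSOS were recently constructed in [12], with adequacy for strong bisimilarity; full abstraction and order-theoretic models are left open there. Corollary 4.17 provides both for may-termination, in the class of languages considered here.

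## 2 Preliminaries

### 2.1 Systems and Logical Relations

We work with $S$-sorted sets. For a list $\vec\sigma$ of sorts, $X_{\vec\sigma}$ is the product of the sets $X_{\sigma_l}$. Maps and relations are applied to tuples componentwise, and $R\,;R'$ is relational composition.

**Definition 2.1 (Behaviour Signature).** A *behaviour signature* consists of

- a set $S$ of sorts;
- a finite set $K_\tau$ of *constructors* for each sort $\tau$;
- a finite set $I_k$ of *fields* for each constructor $k$;
- a finite list $\mathsf{in}(i)$ of sorts and a sort $\mathsf{out}(i)$ for each field $i$.

Sorts with exactly one constructor may be declared *extensional*. All other sorts are *ordinary*. The signature determines the bifunctors
$$D_\tau(X,Y)=\coprod_{k\in K_\tau}\prod_{i\in I_k}Y_{\mathsf{out}(i)}^{X_{\mathsf{in}(i)}},\qquad B_\tau(X,Y)=\mathcal P(Y_\tau+D_\tau(X,Y)).$$

We fix a behaviour signature. Elements of $D(X,X)$ are called *behaviours* and written $k(\vec f)$. Extensional sorts are those at which termination will not be observed.

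**Definition 2.2 (System).** A *system* is a coalgebra $c\colon X\to B(X,X)$ together with a behaviour $\eta(t)$ for each state $t$ of extensional sort. We write $t\cdot_i\vec e$ for the $i$-th component of $\eta(t)$ applied to $\vec e$. Membership in $c(t)$ is written $t\to t'$ or $t\to k(\vec f)$. The *weak transitions*, which form a second coalgebra $\tilde c$, are:

- $t\Rightarrow t'$ if $t\to^* t'$;
- $t\Rightarrow k(\vec f)$ if $t\Rightarrow t'$ for some $t'$ with $t'\to k(\vec f)$ or $\eta(t')=k(\vec f)$.

At extensional sorts we require that
$$t\Rightarrow k(\vec f)\quad\text{implies}\quad t\cdot_i\vec e\Rightarrow f_i(\vec e)\ \text{ for all } i,\vec e. \tag{$\eta$}$$
We write $t\Downarrow k(\vec f)$, and call $k(\vec f)$ a *principal behaviour* of $t$, if the sort is ordinary and $t\Rightarrow k(\vec f)$, or the sort is extensional and $k(\vec f)=\eta(t)$. A state of ordinary sort *terminates*, written $t{\Downarrow}$, if it has a principal behaviour.

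The map $\eta$ abstracts the extra weak transitions that are used in [11, §3.2] for the ground contextual preorder. If no sort is extensional, a system is simply an arbitrary coalgebra.

**Definition 2.3 (Logical Relation).** For systems $X$ and $Z$, define $\mathcal L^\alpha=\mathcal L^\alpha_{XZ}\subseteq X\times Z$ by recursion on the ordinal $\alpha$. The relation $\mathcal L^0$ is total, and at limits we take intersections. We put $\mathcal L^{\alpha+1}(t,u)$ iff $\mathcal L^\alpha(t,u)$ and:

- **(L1)** if $t\to t'$, then $u\Rightarrow u'$ for some $u'$ with $\mathcal L^\alpha(t',u')$;
- **(L2)** if $t\to k(\vec f)$, then $u\Rightarrow k(\vec g)$ for some $\vec g$ such that $\mathcal L^\alpha(\vec e,\vec w)$ implies $\mathcal L^\alpha(f_i(\vec e),g_i(\vec w))$ for all $i,\vec e,\vec w$.

For $X=Z$, this is the relation $\square^\alpha\top$ of [11] for the pair $(c,\tilde c)$ and the left-to-right Egli–Milner lifting of $B$.

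**Lemma 2.4.**

1. If $\mathcal L^{j+m+1}(t,u)$ and $t\to^j t'\to k(\vec f)$, then there is $u\Rightarrow k(\vec g)$ such that $\mathcal L^m(\vec e,\vec w)$ implies $\mathcal L^m(f_i(\vec e),g_i(\vec w))$.
2. If there is no path $t\to^j t'\to k(\vec f)$ with $j<m$, then $\mathcal L^m(t,u)$ for every $u$ of the same sort.

*Proof.* For (1), apply (L1) $j$ times and then (L2). For (2), use induction on $m$: condition (L1) holds with $u'=u$, and (L2) is vacuous. ∎

### 2.2 Languages and Higher-Order Abstract GSOS

**Definition 2.5 (Language).** A *language* is a system $Y$ with a set of maps $C\colon Y_{\vec\sigma}\to Y_\tau$, called *contexts*, such that:

1. contexts are closed under composition, and include the product projections and the maps $(t,\vec e)\mapsto t\cdot_i\vec e$;
2. every context preserves $\mathcal L^n_{YY}$ for all $n<\omega$.

Nullary contexts are *programs*, and $Y$ is *reachable* if every state is a program. The *contextual preorder* is given by $t\lesssim s$ iff $C[t]{\Downarrow}$ implies $C[s]{\Downarrow}$ for all unary contexts $C$ of ordinary output sort.

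By (2), every program $t$ satisfies $\mathcal L^\omega(t,t)$. Together with Lemma 2.4(1), condition (2) also yields *soundness*: $\mathcal L^\omega_{YY}\subseteq{\lesssim}$.

Condition (2) is supplied by higher-order abstract GSOS. A *higher-order GSOS law* of an algebraic signature $\Sigma$ over $B$ is a family
$$\varrho_{X,Y}\colon\Sigma(X\times B(X,Y))\to B(X,\Sigma^*(X+Y)),$$
dinatural in $X$ and natural in $Y$. It computes the transitions of a term $\mathsf f(t_1,\dots,t_m)$ from those of the $t_l$. It *lifts* if it maps related arguments with related transitions to related transitions. This holds for every law given by rules with positive premises only.

A $\Sigma$-algebra with a coalgebra structure is a *$\varrho$-bialgebra* if each $\mathsf f(\vec t\,)$ has exactly the transitions computed by $\varrho$. It is a *lax* $\varrho$-bialgebra if each $\mathsf f(\vec t\,)$ has at least these transitions. The closed terms form a $\varrho$-bialgebra, the *operational model*.

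**Theorem 2.6 ([11, §4.4]).** Let $\varrho$ be a law that lifts, and let $Y$ be a system with a $\Sigma$-algebra structure $a$. If $(Y,a,c)$ is a $\varrho$-bialgebra and $(Y,a,\tilde c)$ is a lax $\varrho$-bialgebra, then every $\mathcal L^\alpha_{YY}$ is a congruence on $(Y,a)$.

## 3 A Functional Language

Our running example is call-by-name FPC. Its sorts are the closed types of the grammar
$$\tau::=\alpha\mid\tau\boxplus\tau\mid\tau\boxtimes\tau\mid\tau\rightarrowtail\tau\mid\mu\alpha.\tau,$$
which provides sums, products, functions and recursive types. Sum types are ordinary, with constructors $\mathsf L$ and $\mathsf R$. The other types are extensional, with constructors $\mathsf{prod}$, $\mathsf{fun}$ and $\mathsf{rec}$. The states are the closed well-typed terms. We define $\eta$ by letting $t\cdot_i\vec e$ be the elimination $\mathsf{fst}\,t$, $\mathsf{snd}\,t$, $t\,e$ or $\mathsf{unfold}\,t$, according to the field $i$. The rules are
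$$\langle t,s\rangle\to\mathsf{prod}(t,s)\qquad \lambda x.t\to\mathsf{fun}(e\mapsto t[e/x])\qquad \mathsf{fold}\,t\to\mathsf{rec}(t)$$
$$\mathsf{inl}\,t\to\mathsf L(t)\qquad\mathsf{inr}\,t\to\mathsf R(t)\qquad\frac{t\to t'}{t\cdot_i\vec e\to t'\cdot_i\vec e}\qquad\frac{t\to k(\vec f)}{t\cdot_i\vec e\to f_i(\vec e)}$$
$$\frac{t\to t'}{\mathsf{case}(t,r,s)\to\mathsf{case}(t',r,s)}\qquad\frac{t\to\mathsf L(a)}{\mathsf{case}(t,r,s)\to r\,a}\qquad\frac{t\to\mathsf R(a)}{\mathsf{case}(t,r,s)\to s\,a}.$$
Condition $(\eta)$ follows from the two rules for $\cdot_i$. Recursive types give the usual fixed points $\mathsf{fix}\,x.t$, which reduce deterministically to $t[\mathsf{fix}\,x.t/x]$. We put $\Omega=\mathsf{fix}\,x.x$, $1=\mu\alpha.\alpha$, $\mathsf{bool}=1\boxplus1$, $\mathsf{true}=\mathsf{inl}\,\Omega$ and $\mathsf{false}=\mathsf{inr}\,\Omega$. A conditional is a $\mathsf{case}$ with constant branches.

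To apply Theorem 2.6, regard each abstraction $\lambda x.t$ with free variables $\vec y$ as an operator with arguments $\vec y$. The rules then form a higher-order GSOS law with positive premises, and the closed terms form a bialgebra for it. Each rule remains valid when $\to$ is replaced by $\Rightarrow$, which is the lax bialgebra condition. Hence FPC is a reachable language whose contexts are the open terms, acting by substitution. Termination at a sum type can be converted into termination at $\mathsf{bool}$, so $\lesssim$ is the ground contextual preorder.

**Definition 3.1.** A *lax extension* of FPC is obtained by adding first-order operators, with rules forming a law that lifts, such that the weak transitions of closed terms form a lax bialgebra. A *coin* is a program of type $\mathsf{bool}$ that has both an $\mathsf L$-behaviour and an $\mathsf R$-behaviour among its principal behaviours.

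Every lax extension is again a reachable language. Examples are FPC itself, FPC with interleaved parallel-or, FPC with countable choice, and the language $\mathrm{FPC}^\oplus$ with the rules $t\oplus s\to t$ and $t\oplus s\to s$. The last of these is the case study of [11], taken on closed terms. Our general results specialize as follows.

**Theorem 3.2.** Let $Y$ be a lax extension of FPC.

1. $\mathcal L^\omega_{YY}$ is the contextual preorder of $Y$.
2. The inclusion $\mathcal L^\omega_{XY}\,;\mathcal L^\omega_{YZ}\subseteq\mathcal L^\omega_{XZ}$ holds for all systems $X$ and $Z$ if and only if $Y$ has a coin.

The proof is completed in Section 5.1. The necessity of the coin can be seen directly.

**Example 3.3.** Suppose that $Y$ has no coin, and let $X=Z=\mathrm{FPC}^\oplus$. Put
$$b[x]=\mathsf{if}\ x\ \mathsf{then}\ (\mathsf{if}\ x\ \mathsf{then}\ \Omega\ \mathsf{else}\ \mathsf{true})\ \mathsf{else}\ \Omega.$$
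Let $t=\lambda x.b[x]$ in $X$, and let $s\in Y$ and $u\in Z$ both be $\lambda x.\Omega$. Then $\mathcal L^\omega_{YZ}(s,u)$ by Lemma 2.4(2).

Now let $\mathcal L^m_{XY}(e,e')$. If $b[e]$ reached a behaviour in fewer than $m$ steps, then $e$ would reach both $\mathsf L$ and $\mathsf R$ in fewer than $m$ steps. By Lemma 2.4(1), $e'$ would be a coin. So $\mathcal L^m_{XY}(b[e],\Omega)$ by Lemma 2.4(2), and therefore $\mathcal L^\omega_{XY}(t,s)$.

However, $t\,(\mathsf{true}\oplus\mathsf{false})$ terminates and $u\,(\mathsf{true}\oplus\mathsf{false})$ does not. By soundness, $\mathcal L^\omega_{XZ}(t,u)$ fails.

## 4 Logical Relations, Logically

### 4.1 Characteristic Formulas

**Definition 4.1 (Formulas).** For each sort $\tau$ we define sets $\Pi^0_\tau\subseteq\Pi^1_\tau\subseteq\cdots$ of *prime formulas*. Put $\Pi^0_\tau=\emptyset$. The set $\Pi^{n+1}_\tau$ consists of all expressions $\Diamond_kF$, where $k\in K_\tau$ and $F$ is a set of *clauses* $(i,\vec\alpha,\pi)$ such that

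- $i\in I_k$;
- $\vec\alpha$ is a list of subsets of $\Pi^n$, of sorts $\mathsf{in}(i)$;
- $\pi\in\Pi^n_{\mathsf{out}(i)}$.

If $\tau$ is extensional, $F$ must be a singleton. A *formula* is a finite set of prime formulas of one sort, read as a conjunction.

Satisfaction is defined in every system. A behaviour $k(\vec f)$ *fulfils* $(i,\vec\alpha,\pi)$ if $f_i(\vec e)\models\pi$ for all states $\vec e\models\vec\alpha$. We put $t\models\Diamond_kF$ if some $t\Downarrow k(\vec f)$ fulfils every clause of $F$.

By induction on $n$, **each set $\Pi^n_\tau$ is finite**. Let $\mathrm{Th}(t)$ be the set of prime formulas satisfied by $t$, and let $\mathrm{Th}_n(t)=\mathrm{Th}(t)\cap\Pi^n$. We write $t\sqsubseteq u$ if $\mathrm{Th}(t)\subseteq\mathrm{Th}(u)$; here $t$ and $u$ may lie in different systems. We write $\phi\vdash\psi$ if, in *every* system, all states satisfying $\phi$ satisfy $\psi$.

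Formulas quantify over inputs. We also need tests that supply specific inputs.

**Definition 4.2 (Probes).** The *prime probes* of a language are generated like prime formulas, from finite sets of clauses $(i,\vec a,q)$ in which $\vec a$ is a list of programs and $q$ is a prime probe. A behaviour $k(\vec f)$ fulfils $(i,\vec a,q)$ if $f_i(\vec a)\models q$. A *probe* is a finite set of prime probes of one sort.

For a finite set $F$ of clauses of either kind, put
$$\langle k\rangle F=\{\Diamond_kF\}\ \text{ at ordinary sorts},\qquad \langle k\rangle F=\{\Diamond_k\{\gamma\}\mid\gamma\in F\}\ \text{ at extensional sorts}.$$
A state of extensional sort has exactly one principal behaviour. So in both cases $t\models\langle k\rangle F$ iff some $t\Downarrow k(\vec f)$ fulfils $F$.

**Lemma 4.3.** The following hold for formulas and for probes.

1. If $t\Rightarrow t'$ and $t'\models\pi$, then $t\models\pi$.
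2. $t\models\langle k\rangle F$ iff some $t\Rightarrow k(\vec f)$ fulfils $F$.

*Proof.* (1) We use induction on the prime $\pi$. At an ordinary sort, every principal behaviour of $t'$ is one of $t$. At an extensional sort we have $t\Rightarrow\eta(t')$. Thus $t\cdot_i\vec e\Rightarrow t'\cdot_i\vec e$ by $(\eta)$, and the induction hypothesis applies.

(2) Only the direction from right to left at extensional sorts needs an argument. If $t\Rightarrow k(\vec f)$ fulfils $F$, then so does $\eta(t)$, by $(\eta)$ and (1). ∎

**Construction 4.4 (Characteristic Formulas).** For a state $t$ of a system $X$, define $\chi_n(t)\subseteq\Pi^n$ by $\chi_0(t)=\emptyset$ and
$$\chi_{n+1}(t)=\chi_n(t)\ \cup\bigcup_{t\to t'}\chi_n(t')\ \cup\bigcup_{t\to k(\vec f)}\langle k\rangle\{(i,\chi_n(\vec e),\pi)\mid i\in I_k,\ \vec e\in X_{\mathsf{in}(i)},\ \pi\in\chi_n(f_i(\vec e))\}.$$

There may be infinitely many transitions and infinitely many inputs $\vec e$. Nevertheless, $\chi_{n+1}(t)$ is a subset of the finite set $\Pi^{n+1}_\tau$, so it is a formula.

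**Theorem 4.5.** For all systems $X,Z$ and all $n<\omega$,
$$\mathcal L^n_{XZ}(t,u)\quad\text{iff}\quad u\models\chi_n(t).$$

*Proof.* We use induction on $n$; the case $n=0$ is trivial. Consider the three parts of $\chi_{n+1}(t)$.

The first part holds of $u$ iff $\mathcal L^n(t,u)$.

By Lemma 4.3(1) and $u\Rightarrow u$, we have $u\models\chi_n(t')$ iff $u\Rightarrow u'$ for some $u'\models\chi_n(t')$. By the induction hypothesis, the second part is therefore equivalent to (L1).

By Lemma 4.3(2), the third part says that for each $t\to k(\vec f)$ there is $u\Rightarrow k(\vec g)$ such that $\vec w\models\chi_n(\vec e)$ implies $g_i(\vec w)\models\chi_n(f_i(\vec e))$. By the induction hypothesis, this is (L2). ∎

**Corollary 4.6.** If $s$ is a program of a language $Y$, then $s\models\chi_n(s)$ for all $n$. Hence $s\sqsubseteq u$ implies $\mathcal L^\omega_{YZ}(s,u)$.

*Proof.* Apply Theorem 4.5 to $\mathcal L^n_{YY}(s,s)$. ∎

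The logical relation need not preserve formulas; this is what goes wrong in Example 3.3. It does preserve probes, and a finite level suffices.

**Lemma 4.7.** Let $t$ be a state of a language $Y$ that satisfies a probe $p$. Then there is $n<\omega$ such that $\mathcal L^n_{YY}(t,s)$ implies $s\models p$.

*Proof.* Since the relations $\mathcal L^n$ decrease, we may assume that $p=\Diamond_kP$ is prime. We use induction on $p$.

At an extensional sort, $P=\{(i,\vec a,q)\}$ and $t\cdot_i\vec a\models q$. Take the $n$ provided for $t\cdot_i\vec a$ and $q$. It works for $t$ and $p$ because $(-)\cdot_i\vec a$ is a context.

At an ordinary sort, let $t\to^jt'\to k(\vec f)$ with $\vec f$ fulfilling $P$. Choose $m$ that works for $f_i(\vec a)$ and $q$, for each of the finitely many $(i,\vec a,q)\in P$. Put $n=j+m+1$, and let $\mathcal L^n(t,s)$. Since $\mathcal L^m(\vec a,\vec a)$, Lemma 2.4(1) gives $s\Rightarrow k(\vec g)$ with $\mathcal L^m(f_i(\vec a),g_i(\vec a))$ for all these clauses. So $\vec g$ fulfils $P$. ∎

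### 4.2 Composition

**Definition 4.8 (Tables).** Let $Y$ be a language.

1. A state $t$ is a *join* of a finite set $A$ of states of its sort if:
   - **(J1)** $t$ satisfies every prime formula that some member of $A$ satisfies;
   - **(J2)** every prime probe satisfied by $t$ is satisfied by some member of $A$.
2. A *table* for a constructor $k$ is a finite set $R$ of *rows* $(i,\vec p,r)$, where $i\in I_k$, $\vec p$ is a list of probes of sorts $\mathsf{in}(i)$, and $r$ is a program of sort $\mathsf{out}(i)$.
3. A program *implements* $R$ if it has exactly one principal behaviour, this behaviour has the form $k(\vec g)$, and for all $i$ and all states $\vec e$, the state $g_i(\vec e)$ is a join of $\{r\mid(i,\vec p,r)\in R,\ \vec e\models\vec p\}$.

We say that $Y$ *has tables* if every table is implemented by a program, and every finite set of programs of one sort, possibly empty, has a join that is a program.

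Informally, a table runs tests on its input and returns any result whose test succeeds. The definition places no constraint on how many steps this takes. In the remainder of this subsection, $Y$ is a language with tables.

**Construction 4.9.** By recursion on $n$, we assign to each $\pi\in\Pi^n$ a prime probe $p_\pi$ and a program $d_\pi$. For a formula $\phi$, we put $p_\phi=\{p_\pi\mid\pi\in\phi\}$ and let $d_\phi$ be a program that is a join of $\{d_\pi\mid\pi\in\phi\}$. For $\pi=\Diamond_kF$, we put
$$p_\pi=\Diamond_k\{(i,d_{\vec\alpha},p_{\pi'})\mid(i,\vec\alpha,\pi')\in F\}$$
and let $d_\pi$ implement the table $\{(i,p_{\vec\alpha},d_{\pi'})\mid(i,\vec\alpha,\pi')\in F\}$.

**Lemma 4.10.** For all formulas $\phi,\psi$ and all states $e$ of $Y$:

1. $e\models\phi$ implies $e\models p_\phi$;
2. $d_\phi\models\phi$;
3. $d_\phi\models p_\psi$ implies $\phi\vdash\psi$.

*Proof.* We prove each statement for $\phi,\psi\subseteq\Pi^n$ together with its analogue for prime formulas in $\Pi^n$, by induction on $n$. At each level the version for formulas follows from the version for primes: directly for (1), by (J1) for (2), and by (J2) for (3). For $n=0$ there are no primes. So let $\pi=\Diamond_kF\in\Pi^{n+1}$, and let $k(\vec g)$ be the unique principal behaviour of $d_\pi$.

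(1) Suppose that $e\Downarrow k(\vec f)$ fulfils $F$, and let $(i,\vec\alpha,\pi')\in F$. By induction, $d_{\vec\alpha}\models\vec\alpha$. Thus $f_i(d_{\vec\alpha})\models\pi'$, and by induction again $f_i(d_{\vec\alpha})\models p_{\pi'}$. Hence $e\models p_\pi$.

(2) Let $(i,\vec\alpha,\pi')\in F$ and $\vec w\models\vec\alpha$. By induction, $\vec w\models p_{\vec\alpha}$. So $g_i(\vec w)$ is a join of a set containing $d_{\pi'}$. Since $d_{\pi'}\models\pi'$ by induction, (J1) gives $g_i(\vec w)\models\pi'$. Hence $d_\pi\models\pi$.

(3) Let $d_\pi\models p_\rho$ with $\rho\in\Pi^{n+1}$. Then $\rho=\Diamond_kG$ with the same constructor $k$. For each $(i,\vec\beta,\rho')\in G$ we have $g_i(d_{\vec\beta})\models p_{\rho'}$. By (J2) there is a clause $(i,\vec\alpha,\pi')\in F$ with
$$d_{\vec\beta}\models p_{\vec\alpha}\qquad\text{and}\qquad d_{\pi'}\models p_{\rho'}.$$
By induction, $\vec\beta\vdash\vec\alpha$ and $\pi'\vdash\rho'$. So in any system, a behaviour that fulfils $(i,\vec\alpha,\pi')$ also fulfils $(i,\vec\beta,\rho')$. Hence every behaviour fulfilling $F$ fulfils $G$, which gives $\pi\vdash\rho$. ∎

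The next proposition is the key step. It turns a fact about one state of $Y$ into an entailment valid in all systems.

**Proposition 4.11.** If a state $s$ of $Y$ satisfies $p_\phi$, and in particular if it satisfies $\phi$, then $\chi_n(s)\vdash\phi$ for some $n<\omega$.

*Proof.* Choose $n$ for $s$ and $p_\phi$ by Lemma 4.7, and put $d=d_{\chi_n(s)}$. By Lemma 4.10(2), $d\models\chi_n(s)$. So $\mathcal L^n_{YY}(s,d)$ by Theorem 4.5. By the choice of $n$ we get $d\models p_\phi$, and Lemma 4.10(3) yields $\chi_n(s)\vdash\phi$. ∎

**Theorem 4.12 (Composition).** Let $Y$ be a language with tables, and let $X$ and $Z$ be arbitrary systems.

1. $\mathcal L^\omega_{YZ}(s,u)$ implies $s\sqsubseteq u$. The converse holds if $s$ is a program.
2. $\mathcal L^n_{XY}\,;\mathcal L^\omega_{YZ}=\mathcal L^n_{XZ}$ for every $n<\omega$.
3. $\mathcal L^\omega_{XY}\,;\mathcal L^\omega_{YZ}\subseteq\mathcal L^\omega_{XZ}$.

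*Proof.* (1) Let $s\models\phi$. By Proposition 4.11, $\chi_n(s)\vdash\phi$ for some $n$. By Theorem 4.5, $u\models\chi_n(s)$. Hence $u\models\phi$. The converse is Corollary 4.6.

(2) Let $\mathcal L^n_{XY}(t,s)$ and $\mathcal L^\omega_{YZ}(s,u)$. Then $s\models\chi_n(t)$, so $u\models\chi_n(t)$ by (1). This means $\mathcal L^n_{XZ}(t,u)$.

Conversely, let $\mathcal L^n_{XZ}(t,u)$ and put $\phi=\chi_n(t)$, so that $u\models\phi$. Since $d_\phi\models\phi$, we have $\mathcal L^n_{XY}(t,d_\phi)$. By Lemma 4.10(1) and (3), every formula satisfied by $d_\phi$ is entailed by $\phi$. Thus $d_\phi\sqsubseteq u$, and $\mathcal L^\omega_{YZ}(d_\phi,u)$ by (1).

(3) This follows from (2). ∎

By iteration, any chain of passes composes if each intermediate language has tables. Satisfaction is defined from principal behaviours alone. So part (1) also shows that, for programs, the limit relation does not depend on how steps are counted. Sensitivity to step counts is a known drawback of cross-language relations [6].

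### 4.3 Completeness

For completeness, tables can be replaced by a condition that does not involve choice.

**Definition 4.13 (Truncations).** A language *has truncations* if all components $f_i$ of principal behaviours are contexts, and there are sort-preserving maps $\lfloor-\rfloor_n$ on states, for $n<\omega$, such that:

- **(T1)** $\lfloor t\rfloor_0\sqsubseteq s$ for all $t,s$ of the same sort;
- **(T2)** $\lfloor t\rfloor_{n+1}\models\Diamond_kF$ iff there is $t\Downarrow k(\vec f)$ such that the behaviour with components $\vec e\mapsto\lfloor f_i(\lfloor\vec e\rfloor_n)\rfloor_n$ fulfils $F$.

**Lemma 4.14.** In a reachable language with tables or with truncations, every formula is satisfied by the same states as some probe.

*Proof.* Suppose first that the language has tables. If $s\models\phi$, then $s\models p_\phi$ by Lemma 4.10(1). If $s\models p_\phi$, then $s\models\chi_n(s)\vdash\phi$ for some $n$, by Corollary 4.6 and Proposition 4.11.

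Now suppose that it has truncations. We prove the following by induction on $n$.

- **(a)** $\lfloor t\rfloor_n\models\mathrm{Th}_n(t)$.
- **(b)** If $s\models\mathrm{Th}_n(t)$, then $\lfloor t\rfloor_n\sqsubseteq s$.
- **(c)** Every $\pi\in\Pi^n$ is satisfied by the same states as some probe $Q_\pi$.

For $n=0$, (a) and (c) are trivial and (b) is (T1). Assume the three statements for $n$. We first observe that for every context $f$,
$$\vec w\models\mathrm{Th}_n(\vec e)\quad\text{implies}\quad f(\vec w)\models\mathrm{Th}_n(f(\lfloor\vec e\rfloor_n)).\tag{$*$}$$
Indeed, $\lfloor\vec e\rfloor_n\sqsubseteq\vec w$ by (b), so $\mathcal L^\omega(\lfloor\vec e\rfloor_n,\vec w)$ by Corollary 4.6. Hence $\mathcal L^\omega(f(\lfloor\vec e\rfloor_n),f(\vec w))$, and $(*)$ follows from (c) and Lemma 4.7. We now treat level $n+1$.

(a) Let $\Diamond_kF\in\Pi^{n+1}$, and let $t\Downarrow k(\vec f)$ fulfil $F$. Take $(i,\vec\alpha,\pi)\in F$ and $\vec e\models\vec\alpha$. By (a) for $n$, we have $\lfloor\vec e\rfloor_n\models\vec\alpha$. Hence $f_i(\lfloor\vec e\rfloor_n)\models\pi$, and so $\lfloor f_i(\lfloor\vec e\rfloor_n)\rfloor_n\models\pi$ by (a) again. Now apply (T2).

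(b) Let $s\models\mathrm{Th}_{n+1}(t)$. Suppose that $\lfloor t\rfloor_{n+1}\models\Diamond_kG$, for a prime formula of any depth, and let $t\Downarrow k(\vec f)$ be a witness as in (T2). Put
$$F=\{(i,\mathrm{Th}_n(\vec e),\pi)\mid i\in I_k,\ \vec e\text{ arbitrary},\ \pi\in\mathrm{Th}_n(f_i(\lfloor\vec e\rfloor_n))\}.$$
By $(*)$, $\vec f$ fulfils $F$. Since $\langle k\rangle F\subseteq\Pi^{n+1}$, some $s\Downarrow k(\vec g)$ also fulfils $F$. In particular, $g_i(\vec e)\models\mathrm{Th}_n(f_i(\lfloor\vec e\rfloor_n))$ for all $i$ and $\vec e$. By (b) for $n$,
$$\lfloor f_i(\lfloor\vec e\rfloor_n)\rfloor_n\sqsubseteq g_i(\vec e).$$
Therefore $\vec g$ fulfils $G$, and $s\models\Diamond_kG$.

(c) At each sort, $\mathrm{Th}_n$ takes only finitely many values. Choose one state for each value, and call the chosen states *representatives*. Given $\Diamond_kF\in\Pi^{n+1}$, form the finite set
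$$P=\{(i,\lfloor\vec e\rfloor_n,q)\mid(i,\vec\alpha,\pi)\in F,\ \vec e\text{ representatives with }\vec e\models\vec\alpha,\ q\in Q_\pi\}.$$
If a principal behaviour $k(\vec f)$ fulfils $F$, then it fulfils $P$, by (a) and (c) for $n$.

Conversely, suppose that it fulfils $P$. Let $(i,\vec\alpha,\pi)\in F$ and $\vec w\models\vec\alpha$, and let $\vec e$ be the representatives of $\vec w$. Then $f_i(\lfloor\vec e\rfloor_n)\models\pi$, so $f_i(\vec w)\models\pi$ by $(*)$. Thus $\langle k\rangle P$ is the required probe. ∎

Call a prime probe $p$ *testable* if there is a context $C_p$ such that $C_p[e]{\Downarrow}$ iff $e\models p$, for all states $e$.

**Theorem 4.15 (Completeness).** Let $Y$ be a reachable language with tables or with truncations. For states $t,s$ of the same sort, the following are equivalent:

1. $\mathcal L^\omega_{YY}(t,s)$;
2. every probe satisfied by $t$ is satisfied by $s$;
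3. $t\sqsubseteq s$.

Consequently, $\mathcal L^\omega_{YY}={\lesssim}$ if and only if $\lesssim$ preserves probes. This is the case whenever all prime probes are testable.

*Proof.* Lemma 4.7 gives (1)⇒(2), Lemma 4.14 gives (2)⇒(3), and Corollary 4.6 gives (3)⇒(1). The remaining claims follow from this equivalence and soundness. ∎

A *testing language* is a reachable language with tables in which all prime probes are testable. For such languages, correctness of a compiler already implies full abstraction, with no back-translation of contexts.

**Corollary 4.16 (Fully Abstract Compilation).** Let $Y$ and $Y'$ be testing languages. Let $h\colon Y\to Y'$ be a map with $\mathcal L^\omega_{YY'}(t,h(t))$ and $\mathcal L^\omega_{Y'Y}(h(t),t)$ for all $t$. Then $t\lesssim s$ iff $h(t)\lesssim h(s)$.

*Proof.* By Theorem 4.12(1), $\mathrm{Th}(t)=\mathrm{Th}(h(t))$ for all $t$. By Theorem 4.15, both contextual preorders are inclusion of theories. ∎

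Let $\mathbb D_\tau$ consist of the sets $x$ of prime formulas of sort $\tau$ such that $\phi\subseteq x$ and $\phi\vdash\pi$ imply $\pi\in x$. Ordered by inclusion, it is an algebraic lattice, and it depends only on the behaviour signature.

**Corollary 4.17 (Fully Abstract Semantics).** Let $Y$ be a testing language. Then $t\lesssim s$ iff $\mathrm{Th}(t)\subseteq\mathrm{Th}(s)$ in $\mathbb D$. For every context $C$ there is a unique Scott-continuous map $[\![C]\!]\colon\mathbb D_{\vec\sigma}\to\mathbb D_\tau$ with $\mathrm{Th}(C[\vec t\,])=[\![C]\!](\mathrm{Th}(\vec t\,))$.

*Proof.* The first claim is Theorem 4.15, which also shows that contexts preserve $\sqsubseteq$. By Lemma 4.10, $\mathrm{Th}(d_\phi)$ is the set of consequences of $\phi$. These sets are the compact elements of $\mathbb D$, which gives uniqueness.

For existence, let $[\![C]\!](\vec x)$ be the directed union of the sets $\mathrm{Th}(C[d_{\vec\phi}])$ over all formulas $\vec\phi\subseteq\vec x$. This map is continuous. If $\vec\phi\subseteq\mathrm{Th}(\vec t\,)$, then $d_{\vec\phi}\sqsubseteq\vec t$. Hence $[\![C]\!](\mathrm{Th}(\vec t\,))\subseteq\mathrm{Th}(C[\vec t\,])$.

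Conversely, let $C[\vec t\,]\models\pi$. Choose $n$ with $\chi_n(C[\vec t\,])\vdash\pi$ by Proposition 4.11, and put $\vec\phi=\chi_n(\vec t\,)\subseteq\mathrm{Th}(\vec t\,)$. Then $\mathcal L^n(\vec t,d_{\vec\phi})$, so $\mathcal L^n(C[\vec t\,],C[d_{\vec\phi}])$. By Theorem 4.5, $C[d_{\vec\phi}]\models\pi$. ∎

## 5 Choice, Call-by-Value and Arbitrary Laws

It remains to verify the hypotheses of Section 4 for concrete languages.

**Notation 5.1.** For a set $A$ of states, write $t\rhd A$ if $t\Rightarrow a$ for all $a\in A$ and every path $t\to\cdots\to t'\to k(\vec f)$ visits $A$.

If $t\rhd A$ and $a\rhd A_a$ for all $a\in A$, then $t\rhd\bigcup_aA_a$. At an ordinary sort, $t\rhd A$ implies that the principal behaviours of $t$ are exactly those of the members of $A$. In that case $t$ is a join of $A$, provided that $A$ is finite.

### 5.1 Extensions of FPC

Let $Y$ be a lax extension of FPC.

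**Lemma 5.2.** Let $t\rhd A$ with $A$ finite. Then $t$ is a join of $A$. If $A\subseteq\{s\}$, then $t\sqsubseteq s$.

*Proof.* Condition (J1) is Lemma 4.3(1). We prove (J2) by induction on the prime probe, and the last claim by induction on the prime formula. Both are immediate at sum types.

At extensional types, the rules for eliminations give $t\cdot_i\vec e\rhd\{a\cdot_i\vec e\mid a\in A\}$. If $t\models\Diamond_k\{(i,\vec e,q)\}$, then $t\cdot_i\vec e\models q$. By induction, $a\cdot_i\vec e\models q$ for some $a\in A$, which proves (J2). If $A\subseteq\{s\}$ and $t\models\Diamond_k\{(i,\vec\alpha,\pi)\}$, then $t\cdot_i\vec e\models\pi$ for all $\vec e\models\vec\alpha$. By induction, $s\cdot_i\vec e\models\pi$ for all these $\vec e$, which proves the last claim. ∎

In particular, if $t\rhd\{s\}$, then $t$ and $s$ have the same theory.

*Proof of Theorem 3.2.* For $b$ of type $\mathsf{bool}$, put $b\gg r=\mathsf{if}\ b\ \mathsf{then}\ r\ \mathsf{else}\ r$, associating to the right. Then $b\gg r\rhd\{r\}$ if $b{\Downarrow}$, and $b\gg r\rhd\emptyset$ otherwise.

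*Probes are testable.* We define $C_p$, of type $\mathsf{bool}$, by recursion on $p$. For a probe $Q=\{q_1,\dots,q_m\}$, put
$$C_Q[x]=C_{q_1}[x]\gg\cdots\gg C_{q_m}[x]\gg\mathsf{true}.$$
For $p=\Diamond_k\{(i,\vec a,q)\}$ of extensional type, put $C_p[x]=C_q[x\cdot_i\vec a]$. For $p=\Diamond_{\mathsf L}P$, let $Q$ be the set of prime probes occurring in the clauses of $P$, and put $C_p[x]=\mathsf{case}(x,\lambda y.C_Q[y],\lambda y.\Omega)$. The case of $\mathsf R$ is symmetric. By induction, $C_p[e]{\Downarrow}$ iff $e\models p$.

*Truncations exist.* The components of principal behaviours are eliminations or programs, so they are contexts. Put $\lfloor t\rfloor_0=\Omega$. Since $\Omega\rhd\emptyset$, Lemma 5.2 gives (T1). According to the type of $t$, let $\lfloor t\rfloor_{n+1}$ be
$$\lambda x.\lfloor t\,\lfloor x\rfloor_n\rfloor_n,\qquad\langle\lfloor\mathsf{fst}\,t\rfloor_n,\lfloor\mathsf{snd}\,t\rfloor_n\rangle,\qquad\mathsf{fold}\,\lfloor\mathsf{unfold}\,t\rfloor_n,$$
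$$\text{or}\qquad\mathsf{case}(t,\ \lambda x.\mathsf{inl}\,\lfloor x\rfloor_n,\ \lambda x.\mathsf{inr}\,\lfloor x\rfloor_n).$$
At extensional types, $\lfloor t\rfloor_{n+1}\cdot_i\vec e\rhd\{\lfloor t\cdot_i\lfloor\vec e\rfloor_n\rfloor_n\}$, so these two terms have the same theory. At sum types, the principal behaviours of $\lfloor t\rfloor_{n+1}$ are the $k(\lfloor a\rfloor_n)$ with $t\Downarrow k(a)$. This proves (T2). Part (1) of the theorem now follows from Theorem 4.15.

*A coin gives tables.* Nested conditionals on the coin yield, for each finite family $A$ of terms, a term $\bigoplus A$ with $\bigoplus A\rhd A$ once the terms are closed. For the empty family we take $\Omega$. By Lemma 5.2, this provides joins.

Given a table $R$ for $k$, put
$$b_i[\vec x]=\bigoplus_{(i,\vec p,r)\in R}\big(C_{\vec p}[\vec x]\gg r\big),$$
where the test is omitted if the field has no input. Then $b_i[\vec e]\rhd\{r\mid(i,\vec p,r)\in R,\ \vec e\models\vec p\}$. According to $k$, let $t$ be $\lambda x.b_1[x]$, $\langle b_1,b_2\rangle$, $\mathsf{fold}\,b_1$, $\mathsf{inl}\,b_1$ or $\mathsf{inr}\,b_1$. At extensional types, $t\cdot_i\vec e\rhd\{b_i[\vec e]\}$. So in all cases $t$ implements $R$, by Lemma 5.2. Part (2) follows from Theorem 4.12 and Example 3.3. ∎

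No finite level $\mathcal L^n$ is sound, because it relates every sufficiently slow terminating program to $\Omega$. A familiar kind of example (compare [17]) shows that in $\mathrm{FPC}^\oplus$ no level beyond $\omega$ is complete.

**Example 5.3.** At the type $\mu\alpha.\,\alpha\boxplus1$, put $\mathsf{succ}\,x=\mathsf{fold}(\mathsf{inl}\,x)$, $\infty=\mathsf{fix}\,x.\,\mathsf{succ}\,x$ and $\underline m=\mathsf{succ}^m\,\Omega$. Let
$$t=\mathsf{inl}\,\infty,\qquad s=\big(\mathsf{fix}\,g.\,\lambda x.\,\mathsf{inl}\,x\oplus g\,(\mathsf{succ}\,x)\big)\,\Omega.$$
The principal behaviours of $s$ are the $\mathsf L(\underline m)$ for $m\ge0$.

By induction on formulas, every prime formula true of $\infty$ is true of $\underline m$ for all large $m$. Hence $t\sqsubseteq s$, and so $t\lesssim s$. On the other hand, the prime formula that demands $m+1$ nested successors is true of $\infty$ and false of $\underline m$. By Theorem 4.15, $\mathcal L^\omega(\infty,\underline m)$ fails for every $m$. So (L2) fails at $\alpha=\omega$, and $(t,s)\notin\mathcal L^{\omega+1}$.

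### 5.2 The Call-by-Value λ-Calculus with Choice

Consider the untyped values and computations
$$v,w::=x\mid\lambda x.t,\qquad t,s::=\mathsf{ret}\,v\mid v\,w\mid\mathsf{let}\ x=t\ \mathsf{in}\ s\mid t\oplus s.$$
Values form an extensional sort, with $\lambda x.t\to\mathsf{fun}(w\mapsto t[w/x])$ and $\eta(v)=\mathsf{fun}(w\mapsto v\,w)$. Computations form an ordinary sort, with $\mathsf{ret}\,v\to\mathsf{val}(v)$. The other rules are those for $\oplus$ and
$$\frac{v\to\mathsf{fun}(f)}{v\,w\to f(w)}\qquad\frac{t\to t'}{\mathsf{let}\ x=t\ \mathsf{in}\ s\to\mathsf{let}\ x=t'\ \mathsf{in}\ s}\qquad\frac{t\to\mathsf{val}(v)}{\mathsf{let}\ x=t\ \mathsf{in}\ s\to s[v/x]}.$$
The term $(\lambda x.t)\,w$ has the same theory as $t[w/x]$. So by Theorem 4.5, the presence of $\eta$ does not affect $\mathcal L^n$.

**Theorem 5.4.** This calculus is a testing language. In particular, $\mathcal L^\omega$ is its contextual preorder, and logical relations compose through it.

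*Proof.* We treat binders as in Section 3, with parameters of both sorts. The rules are valid for weak transitions, so Theorem 2.6 yields a reachable language.

Put $b\gg r=\mathsf{let}\ z=b\ \mathsf{in}\ r$ with $z$ fresh. For a probe $Q=\{q_1,\dots,q_m\}$ on values, put $C_Q[y]=C_{q_1}[y]\gg\cdots\gg C_{q_m}[y]\gg\mathsf{ret}\,y$. The probe $\Diamond_{\mathsf{fun}}\{(i,a,q)\}$ is tested by $C_q[(-)\,a]$. The probe $\Diamond_{\mathsf{val}}P$ is tested by $\mathsf{let}\ y=(-)\ \mathsf{in}\ C_Q[y]$, where $Q$ collects the prime probes in the clauses of $P$.

Joins of computations are given by $\oplus$ and a divergent term. For a finite set $A$ of values, put $j=\lambda x.\bigoplus_{v\in A}v\,x$. Then $j\,w\rhd\{v\,w\mid v\in A\}$ for all $w$, which gives (J1) and (J2) for $j$.

A table $R$ for $\mathsf{fun}$ is implemented by $\lambda x.\bigoplus_{(i,p,r)\in R}(C_p[x]\gg r)$. A table for $\mathsf{val}$ is implemented by $\mathsf{ret}\,j$, where $j$ is the join of the values in its rows. ∎

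### 5.3 Arbitrary Higher-Order GSOS Laws

Finally, we show that tables can always be added. Assume that all sorts are ordinary, and let $\varrho$ be any higher-order GSOS law of a signature $\Sigma$ over $B$. We do not assume that $\varrho$ lifts, or that its rules are valid for weak transitions.

We define a signature $\Gamma$ of *ghost operators* inductively. It depends only on the behaviour signature.

- For each sort and each $m\ge0$, there is an operator $\mathsf{or}(x_1,\dots,x_m)$ with the rules $\mathsf{or}(\vec x)\to x_l$.
- For each constructor $k$ and $\Gamma$-terms $C_i[\vec x_i,\vec y]$, $i\in I_k$, there is an operator $\mathsf{mk}(\vec y)$ with the rule $\mathsf{mk}(\vec y)\to k\big((\vec e\mapsto C_i[\vec e,\vec y])_{i\in I_k}\big)$.
- For each constructor $k$, list $i_1,\dots,i_m$ of its fields and $\Gamma$-term $C[z_1,\dots,z_m,\vec y]$, there is an operator $\mathsf{match}(x,\vec a_1,\dots,\vec a_m,\vec y)$ with the rules
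$$\frac{x\to x'}{\mathsf{match}(x,\dots)\to\mathsf{match}(x',\dots)}\qquad\frac{x\to k(\vec f)}{\mathsf{match}(x,\vec a_1,\dots,\vec a_m,\vec y)\to C[f_{i_1}(\vec a_1),\dots,f_{i_m}(\vec a_m),\vec y]}.$$

Let $Y^+$ be the operational model of $\varrho$ together with these rules.

**Theorem 5.5.**

1. For all systems $X$ and $Z$, we have $\mathcal L^\omega_{XY^+}\,;\mathcal L^\omega_{Y^+Z}\subseteq\mathcal L^\omega_{XZ}$.
2. If $\varrho$ lifts and its rules are valid for the weak transitions of $Y^+$, then $Y^+$, with all $(\Sigma+\Gamma)$-terms as contexts, is a testing language.

*Proof.* The ghost rules have positive premises and remain valid for weak transitions. By Theorem 2.6, applied to the ghost law alone, $Y^+$ is a language with the $\Gamma$-terms as contexts. Under the hypothesis of (2), the same theorem makes it a reachable language with all terms as contexts. The following argument applies to both languages. Programs occurring in a probe or table are passed to the ghost operators as parameters $\vec y$.

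For a prime probe $p=\Diamond_k\{(i_l,\vec a_l,q_l)\mid 1\le l\le m\}$, define a context $p?(x,y)$ by recursion. It is the operator $\mathsf{match}$ for $k$ and $i_1,\dots,i_m$, applied to $x$ and the $\vec a_l$, with
$$C=q_1?\big(z_1,\ q_2?(z_2,\ \dots\ q_m?(z_m,y)\dots)\big).$$
By induction, $p?(e,r)\rhd\{r\}$ if $e\models p$, and $p?(e,r)\rhd\emptyset$ otherwise. Nesting these contexts gives contexts $\vec p\,?(\vec x,y)$ with the same property for lists of probes.

Joins are given by $\mathsf{or}$. A table $R$ for $k$ is implemented by $\mathsf{mk}$, taking for $C_i$ the operator $\mathsf{or}$ applied to the terms $\vec p\,?(\vec x_i,r)$ with $(i,\vec p,r)\in R$. So $Y^+$ has tables, and (1) follows from Theorem 4.12.

Finally, a prime probe $p=\Diamond_kP$ is tested by $p?(-,r)$, where $r$ implements the empty table for $k$. This proves (2). ∎

**Remark 5.6.** Part (1) applies to compilers between deterministic languages. Ghost operators need not occur in any source or compiled program, and the target need not implement them. The cost is that the two adjacent passes must be verified for the relations involving $Y^+$, whose function clauses also range over inputs that contain ghosts. Example 3.3 shows that some such enlargement of the intermediate language is unavoidable in general.

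## 6 Conclusion and Future Work

For finitary behaviour signatures, each finite level of a step-indexed logical relation is described by a finite, language-independent formula. We have used this to prove that logical relations compose through languages with tables, and that the generic relation at level $\omega$ is complete under elementary definability conditions. The lax bialgebra condition of [11] enters both results, through the congruence property of the finite levels.

Finiteness of the sets $\Pi^n_\tau$ is essential to our proofs. Relational quantification over abstract types, dynamically allocated state and real-valued probabilities each destroy it. A composition theorem for Kripke logical relations would therefore need a substitute, perhaps finiteness up to renaming. We have also considered only closed programs and may-termination. Finally, our results do not decide whether the original deterministic, untyped model of Appel and McAllester is transitive, since its language has no choice operator.
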